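\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title[Exponentially Accurate Near-Cloaking]{Exponentially Accurate Near-Cloaking for the Full Maxwell Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regularized transformation-optics cloaks are studied for the time-harmonic Maxwell equations. Bao and Liu proved that blowing up a region of size $\rho$ and lining the cavity with a conducting layer hides an arbitrary content up to an error of order $\rho^3$. Here their cloaking shell is kept and the layer is redesigned. For every $K\geq1$ we construct a passive layer whose permittivity and permeability are within a factor $O(K)$ of theirs, and whose conductivity is of no larger order. At a prescribed frequency the error is at most $C\rho^3e^{-2K}$, with $C$ independent of $\rho$, $K$ and the content. The choice $K=1/\rho$ gives an exponentially small error within the material bounds of the original device. The geometry is general and currents in the content are allowed. Among spherically symmetric layers the rate is optimal, up to the constant in the exponent. The main step is the exact cancellation of $N$ multipole orders by a coating of bounded contrast around a core of radius comparable to $1/N$.
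\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Transformation optics \cite{GLU,Leo,PSS} yields perfect invisibility cloaks made of singular materials. We study how accurately electromagnetic (EM) waves can be cloaked when the materials are regular and obey given bounds.

Let $D\Subset\Omega$ be bounded smooth domains in $\mathbb{R}^3$, and write $D_\rho=\rho D$. We assume that $\overline D$ is diffeomorphic to a closed ball, that $0\in D$ and that $D_{1/2}\Subset D$. A medium $(\varepsilon,\mu,\sigma)$ is called \emph{regular} if the three tensors are real, symmetric, measurable and bounded, $\varepsilon$ and $\mu$ are uniformly positive definite, and $\sigma\geq0$. The push-forward of a tensor $m$ by a bi-Lipschitz map $F$ is
\[
F_*m=\frac{DF\,m\,DF^T}{|\det DF|}\circ F^{-1}.
\]
For small $\rho>0$, let $F_\rho:\overline\Omega\setminus D_\rho\to\overline\Omega\setminus D$ be an orientation-preserving bi-Lipschitz bijection with $F_\rho(x)=x$ on $\partial\Omega$ and $F_\rho(x)=x/\rho$ on $\partial D_\rho$. As in \cite{BL}, the medium in $\Omega$ consists of a shell, a layer and a content:
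\begin{equation}\label{eq:medium}
(\tilde\varepsilon,\tilde\mu,\tilde\sigma)=
\begin{cases}
((F_\rho)_*I,\,(F_\rho)_*I,\,0)&\text{in }\Omega\setminus\overline D,\\
(\varepsilon_l,\mu_l,\sigma_l)&\text{in }D\setminus\overline D_{1/2},\\
(\varepsilon_a,\mu_a,\sigma_a)&\text{in }D_{1/2}.
\end{cases}
\end{equation}
The content is an arbitrary regular medium. It may carry a current $J=\sigma_a^{1/2}j$, where $j\in L^2(D_{1/2})^3$ is extended by zero. At the frequency $\omega>0$, the fields $\widetilde E,\widetilde H\in H(\nabla\wedge;\Omega)$ satisfy
\begin{equation}\label{eq:Maxwell}
\begin{cases}
\nabla\wedge\widetilde E-i\omega\tilde\mu\widetilde H=0,\quad
\nabla\wedge\widetilde H+i\omega\left(\tilde\varepsilon+i\tilde\sigma/\omega\right)\widetilde E=J&\text{in }\Omega,\\
\nu\wedge\widetilde E=\psi&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\nu$ is the outward normal and $\psi$ belongs to $TH^{-1/2}_{\mathrm{Div}}(\partial\Omega)$, the space of tangential traces of $H(\nabla\wedge;\Omega)$. All norms of boundary fields and boundary operators refer to this space.

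For $J=0$ the \emph{admittance map} is $\widetilde\Lambda_\rho\psi=\nu\wedge\widetilde H|_{\partial\Omega}$. We call it well defined if \eqref{eq:Maxwell} is solvable for every $\psi$ and $\psi$ determines this trace. Let $(E_0,H_0)$ and $\Lambda_0$ be the solution and the admittance map for free space, that is, for the medium $(I,I,0)$ and $J=0$. They exist when $\omega$ is not an EM eigenvalue of $\Omega$.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\omega_*\geq0$, and let $\mathcal I\subset(0,\infty)$ be a compact set containing no EM eigenvalue of $\Omega$. There are $\rho_0,C>0$, depending only on $D,\Omega,\mathcal I,\omega_*$, with the following property. For every $\rho<\rho_0$ and every $K\geq1$ there is a regular layer, depending only on $D,\rho,K,\omega_*$ and satisfying
\begin{equation}\label{eq:bounds}
\frac{\rho}{CK}\,I\leq\varepsilon_l=\mu_l\leq C\rho K\,I,\qquad 0\leq\sigma_l\leq\frac C\rho\,I,
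\end{equation}
such that, for every regular content and every $\omega\in\mathcal I$, the map $\widetilde\Lambda_\rho$ is well defined and
\begin{equation}\label{eq:main}
\|\widetilde\Lambda_\rho-\Lambda_0\|\leq C\rho^3\vartheta,\qquad
\vartheta:=e^{-2K}+\rho^2K^{-3}|\omega^2-\omega_*^2|.
\end{equation}
More generally, \eqref{eq:Maxwell} is solvable for all $\psi$ and $j$, and every solution satisfies
\begin{equation}\label{eq:active}
\|\nu\wedge\widetilde H-\Lambda_0\psi\|\leq C\rho^3\vartheta\|\psi\|+C\rho^{3/2}e^{-K}\|j\|_{L^2}.
\end{equation}
\end{thm}

In particular, at any given frequency which is not an eigenvalue, the choice $\omega_*=\omega$ gives
\begin{equation}\label{eq:tuned}
\|\widetilde\Lambda_\rho-\Lambda_0\|\leq C\rho^3e^{-2K}.
\end{equation}
The second result is a converse. Call a layer \emph{spherically symmetric} if each of its tensors has the form $m_r(|x|)\,\hat x\otimes\hat x+m_t(|x|)(I-\hat x\otimes\hat x)$, where $\hat x=x/|x|$.

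\begin{thm}\label{thm:lower}
Let $D$ be a ball centered at the origin, and suppose that $\omega>0$ is not an EM eigenvalue of $\Omega$. There are $\rho_0,c,C>0$, depending only on $D,\Omega,\omega$, with the following property. Let $\rho<\rho_0$ and $K\geq1$, and let the layer be spherically symmetric with
\begin{equation}\label{eq:class}
\frac\rho K\,I\leq\varepsilon_l,\mu_l\leq\rho K\,I,\qquad0\leq\sigma_l\leq\frac K\rho\,I.
\end{equation}
Then for at least one of the contents $(\rho I,\rho I,0)$ and $(\rho I/2,2\rho I,0)$, either $\widetilde\Lambda_\rho$ is not well defined or
\[
\|\widetilde\Lambda_\rho-\Lambda_0\|\geq c\rho^3e^{-CK}.
\]
\end{thm}

When $D$ is such a ball, the layer of Theorem~\ref{thm:main} is spherically symmetric and satisfies \eqref{eq:class} with $CK$ in place of $K$. So \eqref{eq:tuned} is optimal in this class, up to the constant in the exponent.

We now compare these results with earlier work. Bao and Liu \cite{BL} proved that $\|\widetilde\Lambda_\rho-\Lambda_0\|\leq C\rho^3$, uniformly in the content, when $\varepsilon_l,\mu_l$ are constant multiples of $\rho I$ and $\sigma_l$ is a constant multiple of $\rho^{-1}I$. That rate is sharp for their layer \cite{LZ}, and it corresponds to $K=1$ in Theorem~\ref{thm:main}. With $K=m\log(1/\rho)$, \eqref{eq:tuned} gives any order $\rho^{3+2m}$ at a logarithmic cost in the materials. With $K=1/\rho$ we obtain
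\begin{equation}\label{eq:budget}
\|\widetilde\Lambda_\rho-\Lambda_0\|\leq C\left(\rho^3e^{-2/\rho}+\rho^8|\omega^2-\omega_*^2|\right),
\end{equation}
and the eigenvalues of $\varepsilon_l,\mu_l$ lie between $\rho^2/C$ and $C$. The shell given by the usual radially affine $F_\rho$ already occupies this range. The gain cannot be obtained by merely shrinking $\rho$ in \cite{BL}. Indeed, capacity is invariant under push-forward, so every shell has eigenvalues as small as $O(\rho)$, and $\rho^3$ is only a power of the ellipticity constant. For fixed $\rho$, the bound \eqref{eq:tuned} is exponentially small in that constant.

Bao, Liu and Zou \cite{BLZ} extended \cite{BL} to scattering measurements, more general conducting layers and active contents. Their order for passive contents is at most three. Their assumption that $\sigma_a$ is uniformly positive on the support of a current in $D_{1/2}$ implies ours. Nguyen and Tran \cite{NT} obtained algebraic rates without a conducting layer.

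The idea of raising the order by cancelling multipoles before the blow-up is due to Ammari, Kang, Lee and Lim \cite{AKLL}. Its version for the Maxwell equations \cite{AKLLY} is the work closest to ours. There the core is perfectly conducting, and the enhancement, which holds on a band of frequencies, requires a solution of a nonlinear system for which numerical examples are given. In electrostatics, Heumann and Vogelius \cite{HV} extended the scheme to arbitrary contents in two dimensions, and Sun and Deng \cite{SD} proved that the radial coatings exist for every fixed order; see also \cite{DLT,GL}. Griesmaier and Vogelius \cite{GV} obtained exponentially small visibility in two-dimensional electrostatics by optimizing the transformation, a route which the capacity bound above closes in three dimensions. For the Maxwell equations we know of no earlier unconditional enhancement of arbitrary order, and of no earlier exponential rate under polynomial material bounds.

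Our layer has three parts. The innermost part is the conductor of \cite{BL}, and we use it through the energy argument of \cite{BL,LS}; lossy layers of this kind go back to \cite{KOVW}. The middle part acts as a waveguide of length $K$ below its cutoff frequency, much like the anisotropic shell of \cite{GV}. The outer part cancels the first $N=\lceil K\rceil$ multipole orders generated by the mouth of this waveguide. Perturbative cancellation of a fixed number of coefficients appears in \cite{BCN} and, for a small core, in \cite{DLT}. The new point here is an estimate that is uniform in $N$ for a core as large as $c/N$. We obtain it by solving a Riccati equation in a Banach algebra of truncated moment sequences. This is related in spirit to Simon's representation of Weyl functions as Laplace transforms \cite{Sim}.

The results have some limitations. Unlike the layer of \cite{BL}, ours is anisotropic and inhomogeneous. The exponential rate holds at the prescribed frequency; at other frequencies, or for the untuned layer with $\omega_*=0$, \eqref{eq:budget} gives $O(\rho^8)$. We do not know whether Theorem~\ref{thm:lower} holds without symmetry.

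Section 2 contains the construction of the layer and the proofs of both theorems, apart from the cancellation lemma. That lemma is proved in Section 3.

\section{Proof of the main theorems}

\subsection{Construction of the layer}

Let $B_r=\{|x|<r\}$. A change of the unit of length multiplies frequencies and conductivities by a constant, so we may assume $B_1\Subset D$. Fix a diffeomorphism $G$ of $\overline D$ which is the identity near $\partial D$ and satisfies $\overline D_{1/2}\subset G(B_{1/4})$. To obtain one, identify $\overline D$ with a ball so that $0$ is the center, and stretch radially. If $D$ is a ball centered at $0$, we take $G$ radial.

Let $\eta\leq1/24$ be the absolute constant of Lemma~\ref{lem:crucial} below, and set
\[
N=\lceil K\rceil,\qquad\delta=\eta/N,\qquad k=\omega\rho,\qquad k_*=\omega_*\rho.
\]
We take $\rho_0$ so small that $k,k_*\leq\eta$ and $32\rho^2\leq e^{-2}$. Lemma~\ref{lem:crucial} will provide a smooth function $\gamma:[\delta,1]\to[1/2,2]$ depending only on $N$ and $k_*$. The function
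\[
R(t)=\frac34+\frac{t-\delta+1-\delta/t}{8(1-\delta)},\qquad R'(t)=\frac{1+\delta/t^2}{8(1-\delta)},
\]
maps $[\delta,1]$ onto $[3/4,1]$. With $r=|y|$, define $A(y)=p(r)\,\hat y\otimes\hat y+q(r)(I-\hat y\otimes\hat y)$ by
\begin{equation}\label{eq:pq}
(p,q)=\begin{cases}
\left(\dfrac1{4Kr^2},\ 4K\right),&1/2<r<3/4,\\[3mm]
\left(\dfrac{\gamma(t)t^2R'(t)}{r^2},\ \dfrac{\gamma(t)}{R'(t)}\right),&r=R(t),\ \delta<t<1,\\[3mm]
(1,1),&\text{otherwise}.
\end{cases}
\end{equation}
Let $\chi$ be the indicator function of $\Sigma=\{1/4<|y|<1/2\}$. The layer is
\begin{equation}\label{eq:layer}
(\varepsilon_l,\mu_l,\sigma_l)=G_*(\rho A,\ \rho A,\ \rho^{-1}\chi I)\quad\text{restricted to }D\setminus\overline D_{1/2}.
\end{equation}
On $3/4<r<1$, $p$ is comparable to $t^2+\delta\in[\delta,2]$, and $q$ is comparable to $(1+\delta/t^2)^{-1}\in[\delta/2,1]$. Hence \eqref{eq:bounds} holds.

\subsection{Proof of Theorem~\ref{thm:main}}

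In this subsection $C$ depends only on $D,\Omega,\mathcal I,\omega_*$. We use the invariance of the Maxwell equations in the following form; see \cite{LZ} and \cite[Lemma 3.1]{BLZ}.

\begin{lem}\label{lem:trans}
Let $F$ be an orientation-preserving bi-Lipschitz map of $\overline\Omega$ onto itself which is the identity on $\partial\Omega$. Then $E,H\in H(\nabla\wedge;\Omega)$ solve the Maxwell equations with the regular medium $(\varepsilon,\mu,\sigma)$ and the current $J$ if and only if
\[
(DF^{-T}E)\circ F^{-1},\qquad(DF^{-T}H)\circ F^{-1}
\]
solve them in the same space with the medium $F_*(\varepsilon,\mu,\sigma)$ and the current $(DF\,J/\det DF)\circ F^{-1}$. The two pairs have the same tangential traces on $\partial\Omega$.
\end{lem}

Let $(\widetilde E,\widetilde H)$ be any solution of \eqref{eq:Maxwell}; existence is shown at the end. Put $F=F_\rho$ outside $D_\rho$ and $F(x)=G(x/\rho)$ in $D_\rho$. Let $(E_\rho,H_\rho)$ be the pair which Lemma~\ref{lem:trans} transforms into $(\widetilde E,\widetilde H)$. Outside $B_{\rho/4}$ it solves the source-free equations with
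\[
\varepsilon=\mu=A(x/\rho),\qquad\sigma=\rho^{-2}\chi(x/\rho)I.
\]
This medium is free space outside $B_\rho$. Set
\[
X=\|\nu\wedge\widetilde H-\Lambda_0\psi\|,\qquad P=\int_\Omega\tilde\sigma\widetilde E\cdot\overline{\widetilde E}\,dx.
\]

\begin{lem}\label{lem:energy}
One has $\rho\|E_\rho(\rho\,\cdot)\|^2_{L^2(\Sigma)}\leq P\leq C\|\psi\|X+\|j\|_{L^2}^2$.
\end{lem}

\begin{proof}
By a change of variables, the contribution of $G(\Sigma)$ to $P$ is $\rho^{-2}\int_{\rho\Sigma}|E_\rho|^2dx$. This gives the first inequality. Multiply the second equation of \eqref{eq:Maxwell} by $\overline{\widetilde E}$, integrate by parts and take real parts. Subtracting the same identity for $(E_0,H_0)$ gives
\[
P+\Re\int_\Omega J\cdot\overline{\widetilde E}\,dx=\Re\int_{\partial\Omega}\big(\nu\wedge(\widetilde H-H_0)\big)\cdot\overline{E_0}\,ds\leq C\|\psi\|X.
\]
Finally, $|\int_\Omega J\cdot\overline{\widetilde E}\,dx|\leq\|j\|_{L^2}P^{1/2}\leq(\|j\|_{L^2}^2+P)/2$.
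\end{proof}

We next separate variables in $1/4<r<1/\rho$. This uses no symmetry of the content or of $\Omega$. Let $Y_{nm}$ be real orthonormal spherical harmonics, and put
\[
\lambda_n=n(n+1),\qquad U_{nm}=\lambda_n^{-1/2}\nabla_{\mathbb S^2}Y_{nm},\qquad V_{nm}=\hat y\wedge U_{nm}.
\]
Omitting the indices $n,m$ on the coefficients, write
\[
E_\rho(\rho y)=\sum_{n,m}\left(e_0(r)Y_{nm}\hat y+\frac{e_1(r)}rU_{nm}+\frac{e_2(r)}rV_{nm}\right),
\]
and let $h_0,h_1,h_2$ be the corresponding coefficients of $H_\rho(\rho y)$. The Maxwell equations become
\begin{equation}\label{eq:modes}
\begin{aligned}
-\sqrt{\lambda_n}\,e_2/r^2&=ikp\,h_0,&-\sqrt{\lambda_n}\,h_2/r^2&=(\chi/\rho-ikp)e_0,\\
-e_2'&=ikq\,h_1,&-h_2'&=(\chi/\rho-ikq)e_1,\\
e_1'-\sqrt{\lambda_n}\,e_0&=ikq\,h_2,\qquad&h_1'-\sqrt{\lambda_n}\,h_0&=(\chi/\rho-ikq)e_2.
\end{aligned}
\end{equation}
The terms with $n=0$ vanish. The functions $e_1,e_2,h_1,h_2$ are locally in $H^1$, hence continuous.

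\begin{lem}\label{lem:trace}
For all $n,m$ one has $|e_1(1/2)|+|e_2(1/2)|\leq Cn^2\rho^{-1/2}P^{1/2}$.
\end{lem}

\begin{proof}
On $(1/4,1/2)$ we have $p=q=\chi=1$, so \eqref{eq:modes} gives
\[
e_2''=\left(\frac{\lambda_n}{r^2}-k^2-i\omega\right)e_2,\qquad
e_1'=\left(\sqrt{\lambda_n}-\frac{(k^2+i\omega)r^2}{\sqrt{\lambda_n}}\right)e_0.
\]
With $L^2$ norms on this interval, the one-dimensional Sobolev inequalities yield
\[
|e_1(1/2)|+|e_2(1/2)|\leq C\big(\|e_1\|+\|e_1'\|+\|e_2\|+\|e_2''\|\big)\leq Cn^2\|E_\rho(\rho\,\cdot)\|_{L^2(\Sigma)}.
\]
Now apply Lemma~\ref{lem:energy}.
\end{proof}

For $r>1/2$, \eqref{eq:modes} splits into a transverse electric (TE) part, with $(u,v)=(e_2,-ikh_1)$, and a transverse magnetic (TM) part, with $(u,v)=(h_2,ike_1)$. Both pairs solve
\begin{equation}\label{eq:ode}
u'=qv,\qquad v'=\left(\frac{\lambda_n}{pr^2}-k^2q\right)u.
\end{equation}
The Wronskian of two solutions of \eqref{eq:ode} is constant. On $(1/2,3/4)$, in the variable $s=4K(r-1/2)\in(0,K)$, the system reads
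\begin{equation}\label{eq:guide}
\frac{du}{ds}=v,\qquad\frac{dv}{ds}=\kappa_n^2u,\qquad\kappa_n:=\sqrt{\lambda_n-k^2}\in[n,2n].
\end{equation}
On $(3/4,1)$, in the variable $t\in(\delta,1)$, it reads
\begin{equation}\label{eq:coat}
\frac{du}{dt}=\gamma v,\qquad\frac{dv}{dt}=\left(\frac{\lambda_n}{\gamma t^2}-k^2\gamma\right)u.
\end{equation}
All coefficients in \eqref{eq:guide} and \eqref{eq:coat} are positive. Hence solutions with nonnegative initial values are nondecreasing up to $r=1$.

In free space $u''=(\lambda_n/r^2-k^2)u$. This equation has the solutions
\[
f_n(r;k)=r^{n+1}\sum_{l\geq0}c_l^+(kr)^{2l},\qquad g_n(r;k)=r^{-n}\sum_{l\geq0}c_l^-(kr)^{2l},
\]
where $c_0^\pm=1$ and $2l\,(2l\pm(2n+1))\,c_l^\pm=-c_{l-1}^\pm$. Since $2l\pm(2n+1)$ is odd,
\begin{equation}\label{eq:series}
|c_l^\pm|\leq\frac1{2^l\,l!}\quad\text{for all }n.
\end{equation}
We have $f_n'g_n-f_ng_n'=2n+1$. For $0\leq k\leq\eta$, \eqref{eq:series} gives
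\begin{equation}\label{eq:atone}
\tfrac12\leq f_n,g_n\leq2,\qquad|f_n'|\leq4n,\qquad g_n'\leq-\tfrac n2\qquad\text{at }r=1.
\end{equation}

The following cancellation lemma selects $\gamma$. It is proved in Section 3.

\begin{lem}\label{lem:crucial}
There are absolute constants $\eta\in(0,1/24]$ and $C_0$ with the following property. For every integer $N\geq1$ and every $k_*\in[0,\eta]$, with $\delta=\eta/N$, there is a smooth $\gamma:[\delta,1]\to[1/2,2]$ such that
\begin{equation}\label{eq:crucial}
\left|Z_n(k)-\frac{f_n'(1;k)}{f_n(1;k)}\right|\leq C_0\,\frac n{N^3}\,|k^2-k_*^2|,\qquad1\leq n\leq N,\quad0\leq k\leq\eta.
\end{equation}
Here $Z_n(k)=v(1)/u(1)$, where $(u,v)$ solves \eqref{eq:coat} with $(u,v)(\delta)=(1,\kappa_n)$.
\end{lem}

For each $n,m$ and each polarization, define $a$ and $b$ by
\begin{equation}\label{eq:ab}
w(|x|):=\rho\,u(|x|/\rho)=a\,f_n(|x|;\omega)+b\,g_n(|x|;\omega),\qquad\rho<|x|<1.
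\end{equation}
In the TE case the corresponding term of $(E_\rho,H_\rho)$ is
\begin{equation}\label{eq:multipole}
E=\frac w{|x|}V_{nm},\qquad H=-\frac1{i\omega}\left(\frac{\sqrt{\lambda_n}\,w}{|x|^2}Y_{nm}\hat x+\frac{w'}{|x|}U_{nm}\right).
\end{equation}
In the TM case it is $(-H,E)$. For $w=f_n$ these fields are the \emph{regular multipoles}, which solve the free-space equations in $\mathbb R^3$. For $w=g_n$ they are the \emph{singular multipoles}, which solve them in $\mathbb R^3\setminus\{0\}$.

\begin{lem}\label{lem:b}
Let $\vartheta_n=\vartheta$ for $n\leq N$ and $\vartheta_n=1$ for $n>N$. Then
\[
|b|\leq C\rho^{2n+1}\vartheta_n|a|+Cn^2\rho^{n+1/2}e^{-K}P^{1/2}.
\]
\end{lem}

\begin{proof}
Let $(u^\sharp,v^\sharp)$ be the solution of \eqref{eq:ode} for which, on $(1/2,3/4)$, $u^\sharp=\sinh\kappa_ns$ in the TE case and $u^\sharp=\cosh\kappa_ns$ in the TM case. Let $(u^\flat,v^\flat)$ be the solution with $u^\flat=e^{\kappa_ns}$ there. By monotonicity and the definition of $Z_n$,
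\[
u^\sharp(1)\geq\frac{e^K}3,\qquad u^\flat(1)\geq e^K,\qquad Z:=\frac{v^\sharp(1)}{u^\sharp(1)}>0,\qquad\frac{v^\flat(1)}{u^\flat(1)}=Z_n(k).
\]
The Wronskian of these two solutions is $\pm\kappa_n$, so $|Z-Z_n(k)|\leq6ne^{-2K}$. Together with \eqref{eq:atone} and, for $n\leq N$, Lemma~\ref{lem:crucial}, this gives
\begin{equation}\label{eq:Z}
|f_n'-Zf_n|\leq C(n+Z)\vartheta_n,\qquad Zg_n-g_n'\geq\frac{n+Z}2.
\end{equation}
Here and in the rest of this proof, $f_n,g_n$ and their derivatives without arguments are evaluated at $(1;k)$.

The Wronskian $W=vu^\sharp-uv^\sharp$ equals $-\kappa_ne_2(1/2)$ in the TE case and $ike_1(1/2)$ in the TM case. By Lemma~\ref{lem:trace}, $|W|\leq Cn^3\rho^{-1/2}P^{1/2}$. For $r>1$, \eqref{eq:ab} says that $u=a\rho^nf_n(r;k)+b\rho^{-n-1}g_n(r;k)$. Evaluating $W$ at $r=1$ therefore gives
\[
a\rho^n(f_n'-Zf_n)-b\rho^{-n-1}(Zg_n-g_n')=\frac W{u^\sharp(1)}.
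\]
The lemma follows from \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=\|(E_\rho,H_\rho)\|_{L^2(B_1\setminus B_{1/2})}$. By \eqref{eq:multipole}, $w$ and $w'$ are bounded by $CM$ in $L^2(1/2,1)$. Integrating the identity $(2n+1)a=w'g_n(\cdot\,;\omega)-wg_n'(\cdot\,;\omega)$ over this interval and using \eqref{eq:series}, we find
\begin{equation}\label{eq:a}
|a|\leq C2^nM.
\end{equation}

Let $(E^s,H^s)$ be the sum of all singular multipoles, each multiplied by its coefficient $b$, and put $S=\|(E^s,H^s)\|_{L^2(\Omega\setminus B_{1/4})}$. There are $2(2n+1)$ singular multipoles of order $n$. By \eqref{eq:series}, each has $L^2$ norm at most $Cn4^n$ on $\Omega\setminus B_{1/4}$. Lemma~\ref{lem:b} and \eqref{eq:a} give
\[
S\leq CM\sum_{n\geq1}n^28^n\rho^{2n+1}\vartheta_n+Ce^{-K}P^{1/2}\sum_{n\geq1}n^44^n\rho^{n+1/2}.
\]
We have $n^28^n\rho^{2n+1}\leq8\rho^3(32\rho^2)^{n-1}\leq8\rho^3e^{-2(n-1)}$, as well as $4\rho<1/2$ and $e^{-2N}\leq\vartheta$. Hence the series converges and
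\begin{equation}\label{eq:S}
S\leq C\rho^3\vartheta M+C\rho^{3/2}e^{-K}P^{1/2}<\infty.
\end{equation}
The pair $(E^s,H^s)$ solves the free-space equations in $\Omega\setminus\overline B_{1/4}$, so its tangential traces on $\partial\Omega$ have norm at most $CS$.

The difference $(E_\rho-E^s,H_\rho-H^s)$ solves the same equations there. Its expansion in $1/4<|x|<1$ contains only regular multipoles, and by \eqref{eq:a} this expansion converges in $L^2(B_{3/8})$. The difference therefore extends to a free-space solution in all of $\Omega$, with boundary value $\psi-\nu\wedge E^s$. The free-space problem is well posed, uniformly for $\omega\in\mathcal I$. Consequently
\begin{equation}\label{eq:XM}
M\leq C(\|\psi\|+S),\qquad X=\|\nu\wedge H^s-\Lambda_0(\nu\wedge E^s)\|\leq CS.
\end{equation}
Inserting \eqref{eq:XM} and Lemma~\ref{lem:energy} into \eqref{eq:S}, we obtain
\[
S\leq C\rho^3\vartheta(\|\psi\|+S)+C\rho^{3/2}e^{-K}\left(\|\psi\|^{1/2}S^{1/2}+\|j\|_{L^2}\right).
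\]
Since $\vartheta$ is bounded independently of $\rho$ and $K$, we may choose $\rho_0$ so that $C\rho^3\vartheta\leq1/4$. The term containing $S^{1/2}$ is at most $S/4+C^2\rho^3e^{-2K}\|\psi\|$. Absorbing the multiples of $S$ and using $X\leq CS$ proves \eqref{eq:active} for every solution.

It remains to prove solvability. Consider the symmetric bilinear form
\[
\mathcal B(E,E')=\int_\Omega\tilde\mu^{-1}(\nabla\wedge E)\cdot(\nabla\wedge E')-\omega^2(\tilde\varepsilon+i\tilde\sigma/\omega)E\cdot E'\,dx.
\]
Let $E_\psi\in H(\nabla\wedge;\Omega)$ have trace $\psi$. We seek $E$ in $H_0(\nabla\wedge;\Omega)$, the subspace with zero tangential trace, such that
\begin{equation}\label{eq:weak}
\mathcal B(E,E')=i\omega\int_\Omega J\cdot E'\,dx-\mathcal B(E_\psi,E')\quad\text{for all }E'\in H_0(\nabla\wedge;\Omega).
\end{equation}
This subspace is the direct sum of $\nabla H_0^1(\Omega)$ and its divergence-free part, and the latter embeds compactly in $L^2$ (see \cite{Monk}). The associated sesquilinear form is coercive up to sign on the first summand and coercive up to a compact term on the second. The cross terms are compact. So the Fredholm alternative applies, and by symmetry it suffices to show that the right side of \eqref{eq:weak} vanishes whenever $(E',H')$ solves \eqref{eq:Maxwell} with $\psi=0$ and $j=0$.

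For such a solution, \eqref{eq:active} gives $\nu\wedge H'=0$ on $\partial\Omega$. Integration by parts then gives $\mathcal B(E_\psi,E')=0$. Lemma~\ref{lem:energy} gives $\sigma_a^{1/2}E'=0$ in $D_{1/2}$, so $\int_\Omega J\cdot E'\,dx=0$. Thus \eqref{eq:Maxwell} is solvable. By \eqref{eq:active}, two solutions with the same data have the same magnetic trace. Hence $\widetilde\Lambda_\rho$ is well defined and \eqref{eq:main} holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

After a change of the unit of length we have $D=B_1$ and $\sigma_l\leq CK\rho^{-1}I$. Apply Lemma~\ref{lem:trans} with $F=F_\rho$ outside $B_\rho$ and $F(x)=x/\rho$ in $B_\rho$. The pulled-back medium is free space outside $B_\rho$. At $x=\rho y\in B_\rho$ it equals $(\varepsilon,\mu,\sigma)=\rho^{-1}(\tilde\varepsilon,\tilde\mu,\tilde\sigma)(y)$. As in \eqref{eq:modes}, its TE fields of order $n=1$ are given by the solutions of
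\begin{equation}\label{eq:lowerode}
u'=\mu_tv,\qquad v'=\left(\frac2{\mu_rr^2}-k^2\varepsilon_t-i\omega\rho^2\sigma_t\right)u,\qquad k=\omega\rho.
\end{equation}
By \eqref{eq:class}, the coefficients are bounded by $CK$ on $(1/2,1)$.

The two contents become $(\varepsilon,\mu,\sigma)=(I/m,mI,0)$ with $m=1,2$. Let $(u_m,v_m)$ be the corresponding solution of \eqref{eq:lowerode} which equals $(f_1(r;k),f_1'(r;k)/m)$ for $r<1/2$. It defines a solution of the Maxwell equations in all of $\Omega$. For $r>1/2$ the two pairs solve the same system, so for small $\rho_0$
\[
|v_1u_2-u_1v_2|=\tfrac12|f_1(1/2;k)f_1'(1/2;k)|\geq c.
\]
For $r>1$ write $u_m=a_mf_1(r;k)+b_mg_1(r;k)$. Gr\"onwall's inequality gives $|a_m|+|b_m|\leq Ce^{CK}$, while the Wronskian gives $3|a_1b_2-a_2b_1|\geq c$. Hence $|b_m|\geq ce^{-CK}$ for at least one $m$.

Fix this $m$. After multiplication by $\rho$, the corresponding field outside $B_\rho$ is
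\[
(E,H)=a_m(E^f,H^f)+\rho^3b_m(E^g,H^g),
\]
where the two pairs are given by \eqref{eq:multipole} with $w=f_1(\cdot\,;\omega)$ and $w=g_1(\cdot\,;\omega)$. They do not depend on $\rho$, $K$ or the layer. Thus $\psi=\nu\wedge E$ satisfies $\|\psi\|\leq Ce^{CK}$. If $\widetilde\Lambda_\rho$ is well defined, then
\[
(\widetilde\Lambda_\rho-\Lambda_0)\psi=\rho^3b_m\phi,\qquad\phi:=\nu\wedge H^g-\Lambda_0(\nu\wedge E^g).
\]
It remains to see that $\phi\neq0$. Otherwise $(E^g,H^g)$ has the same two tangential traces as a free-space solution in $\Omega$. Their difference, extended by zero, solves the free-space equations in $\mathbb R^3\setminus\{0\}$ and so vanishes by analyticity. This is impossible because $E^g$ is unbounded at the origin. \qed

\section{Proof of Lemma~\ref{lem:crucial}}

In this section $C$ denotes absolute constants, independent in particular of $N$ and $\eta$. We treat the orders $n=1,\dots,N$ together, as the coordinates of one vector. The proof rests on two propositions. The first solves a linear moment problem, and the second controls the nonlinear remainder.

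Give $\mathbb C^N$ the coordinatewise product and the norm
\[
\|x\|=\inf\left\{|\mathfrak m|([0,1]):\ x_n=\int_{[0,1]}\tau^{n-1}\,d\mathfrak m(\tau)\ \text{ for }1\leq n\leq N\right\},
\]
where $\mathfrak m$ runs over complex measures. The infimum is finite because Vandermonde matrices are invertible, and $|x_n|\leq\|x\|$. The unit $1=(1,\dots,1)$ has norm one. Taking the image of a product measure under $(\tau,\tau')\mapsto\tau\tau'$ shows that
\[
\|xy\|\leq\|x\|\,\|y\|.
\]
Let $\bn=(1,2,\dots,N)$, with functions of $\bn$ taken coordinatewise. A point mass at $\theta^2$ and the measures $d\tau$, $\tau\,d\tau$, $\frac12\tau^{1/2}d\tau$ show that, for $0<\theta\leq1$,
\begin{equation}\label{eq:norms}
\|\theta^{2\bn}\|\leq\theta^2,\qquad\Big\|\frac1\bn\Big\|\leq1,\qquad\Big\|\frac1{\bn+1}\Big\|\leq\frac12,\qquad\Big\|\frac1{2\bn+1}\Big\|\leq\frac13.
\end{equation}
It follows that
\begin{equation}\label{eq:norms2}
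\Big\|\frac\bn{2\bn+1}\Big\|\leq\frac23,\qquad\Big\|\frac{\bn+1}{2\bn+1}\Big\|\leq\frac23,\qquad\Big\|\frac{2\bn+1}{\bn+1}\Big\|\leq\frac52.
\end{equation}

Put $\ell=1/(2N)$, so that $\delta=2\eta\ell$. For real $\beta\in C_c^\infty(\ell,1)$ define
\[
T\beta=\int_\ell^1\beta(t)\,t^{2\bn}\,dt\in\mathbb R^N,\qquad|\beta|_*=\int_\ell^1|\beta(t)|\,t^2\,dt.
\]

\begin{prop}\label{prop:moment}
There is a continuous map $\mathcal S$ from $\{x\in\mathbb R^N:\|x\|\leq1\}$ into a finite-dimensional space of real functions in $C_c^\infty(\ell,1)$ such that $T\mathcal S(x)=x$ and $|\mathcal S(x)|_*\leq3$.
\end{prop}

\begin{proof}
For $\xi\in\mathbb R^N$ let $\pi_\xi(\tau)=\sum_{n=1}^N\xi_n\tau^{n-1}$. Markov's inequality \cite{BE} gives $\max_{[0,1]}|\pi_\xi'|\leq2N^2\max_{[0,1]}|\pi_\xi|$. Since $2N^2\ell^2=1/2$, it follows that
\[
\max_{[0,1]}|\pi_\xi|\leq2\max_{[\ell^2,1]}|\pi_\xi|.
\]
The convex set $\mathcal C=\{T\beta:|\beta|_*\leq3\}$ therefore satisfies
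\[
\sup_{x\in\mathcal C}\xi\cdot x=3\max_{[\ell^2,1]}|\pi_\xi|\geq\frac32\max_{[0,1]}|\pi_\xi|\geq\frac32\sup_{x\in\mathbb R^N,\ \|x\|\leq1}\xi\cdot x.
\]
By separation, $\overline{\mathcal C}$ contains the real ball of radius $3/2$. A convex subset of $\mathbb R^N$ contains the interior of its closure, so $\mathcal C$ contains the open ball of radius $3/2$. Choose a convex polytope inside this open ball which contains the closed unit ball, and triangulate it. At each vertex choose a preimage under $T$ with $|\beta|_*\leq3$. Extending affinely over each simplex defines $\mathcal S$.
\end{proof}

Now let $\beta\in C_c^\infty(\ell,1)$ be real with $|\beta|_*\leq45\delta^3$, and set
\begin{equation}\label{eq:gamma}
\gamma(t)=\exp\left(-\int_t^1\beta(s)\,\frac{ds}s\right).
\end{equation}
Since $\int|\beta|\,ds/s\leq\ell^{-3}|\beta|_*\leq360\eta^3<\log2$, we have $1/2\leq\gamma\leq2$. Moreover $|\gamma(t)^2-1|\leq C\int_t^1|\beta|\,ds/s$, so Fubini's theorem gives
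\begin{equation}\label{eq:gammaint}
\int_\delta^1|\gamma^2-1|\,t^4\,dt\leq C\int_\ell^1|\beta|\,s^4\,ds\leq C\delta^3.
\end{equation}

For $0\leq k\leq\eta$, let $(u,v)$ be the solution in Lemma~\ref{lem:crucial} and put $z_n=t\gamma v/u$. This function is positive, $z_n(1)=Z_n(k)$, and \eqref{eq:coat} gives
\[
tz_n'=(n+1-z_n)(n+z_n)+\beta z_n-k^2t^2\gamma^2,\qquad z_n(\delta)=\delta\gamma(\delta)\kappa_n.
\]
Introduce the reflection coefficients
\begin{equation}\label{eq:Gamma}
\Gamma_n=\frac{n+1-z_n}{n+z_n},\qquad\text{so that}\qquad z_n=\frac{2n+1}{1+\Gamma_n}-n.
\end{equation}
The vector $\Gamma=(\Gamma_n)_{n=1}^N$ solves
\begin{equation}\label{eq:Riccati}
t\Gamma'+(2\bn+1)\Gamma=-\beta\,\frac{\bn+1+\Gamma-\bn\Gamma^2}{2\bn+1}+k^2t^2\gamma^2\,\frac{(1+\Gamma)^2}{2\bn+1},
\end{equation}
with
\begin{equation}\label{eq:initial}
\Gamma(\delta)=\frac{1+1/\bn-\zeta}{1+\zeta},\qquad
\zeta=\delta\gamma(\delta)\Big(1+\frac1{2\bn}\Big)\Big(1-\frac{1+4k^2}{(2\bn+1)^2}\Big)^{1/2}.
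\end{equation}
Here we used $4\kappa_n^2=(2n+1)^2-1-4k^2$.

We now consider \eqref{eq:Riccati}--\eqref{eq:initial} for all complex $k$ with $|k|<2\eta$, defining the square root by the binomial series. By \eqref{eq:norms}, the element $(1+4k^2)/(2\bn+1)^2$ has norm at most $2/9$. The absolute values of the coefficients of the series sum to $2$, so $\|\zeta\|\leq6\delta\leq1/4$. Thus $\Gamma(\delta)$ is holomorphic in $k^2$ and
\begin{equation}\label{eq:initialbound}
\|\Gamma(\delta)\|\leq3.
\end{equation}

Define $\Gamma^0$ by \eqref{eq:Gamma} with $z_n^0=tf_n'(t;k)/f_n(t;k)$ in place of $z_n$. By \eqref{eq:series}, it is defined on $(0,1]$, is holomorphic in $k^2$ and tends to zero as $t\to0$. It solves \eqref{eq:Riccati} with $\beta=0$ and $\gamma=1$. Hence
\[
\Gamma^0(t)=k^2\int_0^t\Big(\frac st\Big)^{2\bn+1}\frac{(1+\Gamma^0(s))^2}{2\bn+1}\,s\,ds.
\]
As long as $\|\Gamma^0\|\leq1$, the right side has norm at most $4|k|^2/15$. By continuity,
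\begin{equation}\label{eq:free}
\|\Gamma^0(t)\|\leq2\eta^2,\qquad0<t\leq1.
\end{equation}

Let $d=\Gamma-\Gamma^0$, so that $\|d(\delta)\|\leq4$. Subtracting the two Riccati equations and integrating, we obtain on the interval of existence of $\Gamma$
\begin{equation}\label{eq:d}
d(t)=\Big(\frac\delta t\Big)^{2\bn+1}d(\delta)+\int_\delta^t\Big(\frac st\Big)^{2\bn+1}\Big(Q(s)-\frac{\bn+1}{2\bn+1}\beta(s)\Big)\frac{ds}s,
\end{equation}
where
\[
Q=-\beta\,\frac{\Gamma-\bn\Gamma^2}{2\bn+1}+k^2t^2\,\frac{(\gamma^2-1)(1+\Gamma)^2+(2+\Gamma+\Gamma^0)d}{2\bn+1}.
\]

\begin{prop}\label{prop:remainder}
There is an absolute constant $\eta\in(0,1/24]$ such that, whenever $|\beta|_*\leq45\delta^3$ and $|k|<2\eta$, the solution of \eqref{eq:Riccati}--\eqref{eq:initial} exists on $[\delta,1]$ and
\[
\|d(t)\|\leq36\Big(\frac\delta t\Big)^3,\qquad\int_\delta^1\|Q(s)\|\,s^2\,ds\leq\delta^3.
\]
\end{prop}

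\begin{proof}
Put $L(t)=\int_\delta^t\|Q(s)\|s^2ds$. Consider any interval $[\delta,t_1]$ on which the solution exists and $L\leq2\delta^3$. On this interval, \eqref{eq:d}, \eqref{eq:norms} and \eqref{eq:norms2} give
\[
t^3\|d(t)\|\leq4\delta^3+\tfrac23|\beta|_*+L(t)\leq36\delta^3.
\]
By \eqref{eq:free}, $\|\Gamma\|\leq37$ there. On the support of $\beta$ we have $\delta/t\leq2\eta$, and hence the stronger bound $\|\Gamma\|\leq2\eta^2+288\eta^3\leq14\eta^2$. Consequently
\[
\|Q(t)\|\leq C\eta^2\left(|\beta(t)|+t^2|\gamma(t)^2-1|+\frac{\delta^3}t\right).
\]
Multiplying by $t^2$, integrating and using \eqref{eq:gammaint}, we get $L(t_1)\leq C_1\eta^2\delta^3$ with an absolute constant $C_1$. Fix $\eta\leq1/24$ so that $C_1\eta^2\leq1$. Then $L$ never reaches $2\delta^3$. The solution therefore stays bounded, extends to $t=1$ and satisfies both estimates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crucial}]
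Let $\mathcal K=\{x\in\mathbb R^N:\|x\|\leq15\delta^3\}$. For $x\in\mathcal K$ put $\beta_x=15\delta^3\mathcal S(x/(15\delta^3))$. By Proposition~\ref{prop:moment}, $T\beta_x=x$ and $|\beta_x|_*\leq45\delta^3$. Let $d$ and $Q$ correspond to $\beta=\beta_x$ and $k=k_*$, and define
\[
\Psi(x)=\frac{2\bn+1}{\bn+1}\left(\delta^{2\bn+1}d(\delta)+\int_\delta^1s^{2\bn}Q(s)\,ds\right).
\]
This vector is real. It depends continuously on $x$, by the continuous dependence of solutions of ordinary differential equations on parameters. By \eqref{eq:norms}, \eqref{eq:norms2} and Proposition~\ref{prop:remainder},
\[
\|\Psi(x)\|\leq\tfrac52(4\delta^3+\delta^3)<15\delta^3.
\]
Brouwer's theorem gives $x\in\mathcal K$ with $\Psi(x)=x$. For this $x$, \eqref{eq:d} yields
\begin{equation}\label{eq:zero}
d(1)=\frac{\bn+1}{2\bn+1}\big(\Psi(x)-T\beta_x\big)=0\qquad\text{at }k=k_*.
\end{equation}

Fix $\beta=\beta_x$, define $\gamma$ by \eqref{eq:gamma}, and let $k$ vary. By Proposition~\ref{prop:remainder} and holomorphic dependence on parameters, each $d_n(1)$ is a holomorphic function of $k^2$ in the disc $|k^2|<4\eta^2$, bounded by $36\delta^3$. Cauchy's estimate bounds its derivative on $|k^2|\leq\eta^2$ by $12\delta^3/\eta^2\leq N^{-3}$. With \eqref{eq:zero} this gives
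\[
|d_n(1)|\leq N^{-3}|k^2-k_*^2|,\qquad0\leq k\leq\eta.
\]
Both $|\Gamma_n(1)|$ and $|\Gamma_n^0(1)|$ are at most $2\eta^2+36\delta^3<1/2$. Hence, by \eqref{eq:Gamma},
\[
|Z_n(k)-z_n^0(1)|=\frac{(2n+1)|d_n(1)|}{|1+\Gamma_n(1)|\,|1+\Gamma_n^0(1)|}\leq12\,\frac n{N^3}\,|k^2-k_*^2|,
\]
which is \eqref{eq:crucial}.
\end{proof}

\end{document}
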